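# Coideal subalgebras with integrals and group-like projections in arbitrary Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which augmented algebras occur as coideal subalgebras with nonzero left and right integrals. We deduce that, in every Hopf algebra with bijective antipode, right group-like projections correspond bijectively to the coideal subalgebras that are Morita algebras with projective trivial module. All such algebras occur. We also prove that a finite-dimensional Hopf algebra in characteristic zero has finitely many two-sided group-like projections, with a subexponential bound in the semisimple case.

## 1. Introduction

Throughout, $k$ is a field and Hopf algebras have bijective antipode. A *coideal subalgebra* of $H$ is a unital subalgebra $N$ with $\Delta(N)\subseteq H\otimes N$. A *left integral* of $N$ is an element $\Lambda\in N$ with $x\Lambda=\varepsilon(x)\Lambda$ for all $x\in N$. Right integrals are defined similarly. An integral is *counital* if $\varepsilon(\Lambda)=1$.

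A *right group-like projection* is a nonzero idempotent $P\in H$ with
$$\Delta(P)(1\otimes P)=P\otimes P=(1\otimes P)\Delta(P).$$
It is *two-sided* if these identities also hold with $P\otimes1$ in place of $1\otimes P$. Following [CKS], consider the coideal subalgebras
$$N_P^r=\{x:\Delta(x)(1\otimes P)=x\otimes P\},\qquad N_P^l=\{x:(1\otimes P)\Delta(x)=x\otimes P\},$$
and $N_P=N_P^l\cap N_P^r$. For $a\in H$, let $V_a=\{(\theta\otimes\mathrm{id})\Delta(a):\theta\in H^*\}$ be the left coideal generated by $a$.

### Previous results

Chirvasitu, Kasprzak and Szulim [CKS] proved that $N_P$ is finite-dimensional and that $P\mapsto N_P$ gives bijections

* from two-sided group-like projections to semisimple $S^2$-stable coideal subalgebras;
* for semisimple $H$, from right group-like projections to all coideal subalgebras.

Skryabin [S1, Theorem 6.1] proved that finite-dimensional coideal subalgebras of *weakly finite* Hopf algebras are Frobenius. Using this, Kasprzak [Ka] extended the correspondence to weakly finite $H$.

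The paper [CKS] ends with five problems. Shimizu and Sugitani [SS] settled Problem 2. They also found a nonsemisimple $N_P$ in a small quantum group, which settles the first half of Problem 5. Skryabin [S3] constructed Hopf algebras that are not flat over finite-dimensional Hopf subalgebras. The subalgebras in these examples are all Frobenius, and those of [S3] have no counital integral.

A finite-dimensional semisimple or cosemisimple Hopf algebra has finitely many coideal subalgebras [EW, S2]. The best bound I know is $2^{n-1}$ for semisimple complex Hopf algebras of dimension $n$, due to Azzouz, Ghosh and Palcoux [AGP].

### New results

Let $N$ be a finite-dimensional algebra. Call an idempotent $e\in N$ a **Frobenius idempotent** if $Ne$ is a faithful left module and there is a functional $\varphi$ on $eNe$ for which the pairing
$$eN\times Ne\to k,\qquad (y,x)\mapsto\varphi(yx),$$
is nondegenerate.

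A **Morita algebra** [KY] is an algebra $\operatorname{End}_\Gamma(Y)$, where $\Gamma$ is a finite-dimensional self-injective algebra and $Y$ is a finite-dimensional generator for right $\Gamma$-modules. This class properly contains the self-injective (quasi-Frobenius) algebras.

**Theorem A.** *An augmented algebra $(N,\varepsilon)$ is isomorphic to a coideal subalgebra with nonzero left and right integrals if and only if it is finite-dimensional and has a Frobenius idempotent $e$ with $\varepsilon(e)=1$.*

**Theorem B.** *Let $H$ be any Hopf algebra.*

1. *The map $P\mapsto N_P$ is a bijection from the right group-like projections of $H$ onto the coideal subalgebras that are Morita algebras and whose trivial left module $k_\varepsilon$ is projective.*
2. *For every right group-like projection $P$, we have $N_P^l=N_P=N_P^r$.*

*Conversely, every augmented Morita algebra with projective trivial module is isomorphic to $N_P$ for some $H$ and $P$.*

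Theorem B extends the correspondences of [CKS] to all right group-like projections, with no hypothesis on $H$. It also shows that the resulting class of algebras cannot be narrowed.

**Corollary C.** *Over every field:*

1. *There is a right group-like projection $P$ with $\dim N_P=6$ and $\dim V_P=5$. The algebra $N_P$ is not quasi-Frobenius, and $H$ is neither left nor right faithfully flat over it. Moreover, $N_P$ has a character $\mu$ for which no nonzero $\Lambda\in N_P$ satisfies $x\Lambda=\mu(x)\Lambda$ for all $x\in N_P$.*
2. *Distinct coideal subalgebras can have the same counital two-sided integral.*
3. *For all $a,b\ge1$, there is a coideal subalgebra whose spaces of left and right integrals have dimensions $a$ and $b$.*

**Theorem D.** *Let $\dim H=n<\infty$.*

1. *If $\operatorname{char}k=0$ or $\operatorname{char}k>n$, then $H$ has at most $2^{n-1}$ two-sided group-like projections.*
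2. *Over an infinite field of characteristic $p$, some Hopf algebra of dimension $p^2$ has infinitely many.*
3. *If $H$ is semisimple and $\operatorname{char}k=0$, then $H$ has at most $n^{4n^{1/3}+3}$ coideal subalgebras.*

These results settle Problems 3 and 4 and the remaining half of Problem 5 in [CKS]. They also settle Problem 2.16 of [Ka], on degenerate integrals, and the questions on dimensions of spaces of integrals in [Ka, §3]. Problem 1 of [CKS] is not settled here.

## 2. Preliminaries

We write $\Delta(x)=x_1\otimes x_2$ and $D=\operatorname{Hom}_k(-,k)$. Left and right can be interchanged by passing to $H^{\rm op}$, which has the same left coideals.

For $a,x\in H$, the antipode axioms give
$$a_1\otimes xa_2=(S(x_1)\otimes1)\Delta(x_2a),\qquad a_1\otimes a_2x=\Delta(ax_2)(S^{-1}(x_1)\otimes1).\tag{1}$$
Hence, if $\Lambda$ is a left integral and $\Lambda'$ a right integral of a coideal subalgebra $N$, then for $x\in N$
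$$(1\otimes x)\Delta(\Lambda)=(S(x)\otimes1)\Delta(\Lambda),\qquad \Delta(\Lambda')(1\otimes x)=\Delta(\Lambda')(S^{-1}(x)\otimes1).\tag{2}$$

Every nonzero left coideal $I$ satisfies
$$\varepsilon(I)\ne0,\qquad HI=H=IH.\tag{3}$$
This follows from $v=v_1\varepsilon(v_2)$ and $\varepsilon(v)1=S(v_1)v_2=v_2S^{-1}(v_1)$. In particular, $I$ has zero left and right annihilators in $H$.

If $e$ is a Frobenius idempotent, then $Ne\cong D(eN)$ and $eN\cong D(Ne)$. Both modules are therefore faithful, projective and injective. Also, $\varphi$ is a Frobenius form on $eNe$. The next lemma is standard ring theory; compare [KY].

**Lemma 1.** *Let $N$ be a finite-dimensional algebra.*

*(a) If $N$ has a Frobenius idempotent $e$, the ideal $V(N)=NeN$ does not depend on $e$. It equals $N$ if and only if $N$ is self-injective.*

*(b) $N$ is a Morita algebra if and only if it has a Frobenius idempotent $e$ for which $N\to\operatorname{End}_{eNe}(Ne)$ is bijective.*

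*Proof.* (a) By faithfulness, $N$ embeds in a power of $Ne$. Any injective left ideal is therefore a summand of a power of $Ne$, and so lies in $NeN$. Apply this to $Ne'$ for another Frobenius idempotent $e'$, and to $N$ when it is self-injective. Conversely, if $NeN=N$, then $N$ is a summand of a power of $Ne$, hence injective.

(b) The condition is sufficient because $eNe$ is Frobenius and is a summand of the right $eNe$-module $Ne$.

Conversely, let $N=\operatorname{End}_\Gamma(Y)$. By Morita equivalence we may assume that $\Gamma$ is basic, so that it has a Frobenius form $\varphi$ and $Y=\Gamma\oplus Y'$. Let $e$ be the projection onto $\Gamma$. Then $eNe=\Gamma$, $Ne=Y$ and $eN=\operatorname{Hom}_\Gamma(Y,\Gamma)$. Composition with $\varphi$ identifies the last space with $DY$. ∎

## 3. The structure of coideal subalgebras with integrals

Call an ideal of a coideal subalgebra *costable* if it is a left coideal. The following proposition gives the necessity in Theorem A.

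**Proposition 2.** *Let $N\subseteq H$ be a coideal subalgebra with a left integral $\Lambda\ne0$ and a right integral $\Lambda'\ne0$. Then $N$ is finite-dimensional and has a Frobenius idempotent $e$ with $\varepsilon(e)=1$. The ideal $V(N)$ is the smallest nonzero costable ideal of $N$.*

*Proof.* By (2) and (3), the finite-dimensional space $V_\Lambda$ is a faithful left $N$-module. Thus $\dim N<\infty$, as in [CKS, Ka].

*Step 1: a costable ideal that is a sum of quotients of $DN$.* Put
$$Z=\Big\{\sum b\otimes a\in N\otimes N:\ \sum bx\otimes a=\sum b\otimes xa\ \text{ for all }x\in N\Big\}.$$
Let $T$ be the span of the elements $\sum\theta(b)a$, where $\sum b\otimes a\in Z$ and $\theta\in DN$. Thus $Z\subseteq N\otimes T$.

For each element of $Z$, the map $\theta\mapsto\sum\theta(b)a$ is left $N$-linear. Hence $T$ is a sum of quotients of the injective left module $DN$. It is also a right ideal, because $Z(1\otimes N)\subseteq Z$. It is nonzero, because $\Lambda'\otimes\Lambda\in Z$.

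To show that $T$ is costable, define
$$\Psi(b\otimes h\otimes a)=S^2(b_1)ha_1\otimes b_2\otimes a_2.$$
For $\sum b\otimes a\in Z$ and $x\in N$, the identities (1) give
$$\sum S^2(b_1)a_1\otimes b_2x\otimes a_2=\sum\Psi(bx_2\otimes S(x_1)\otimes a),$$
$$\sum S^2(b_1)a_1\otimes b_2\otimes xa_2=\sum\Psi(b\otimes S(x_1)\otimes x_2a).$$
The right sides agree, since $\Delta(x)\in H\otimes N$. Therefore
$$\sum S^2(b_1)a_1\otimes b_2\otimes a_2\in H\otimes Z\subseteq H\otimes N\otimes T.$$
Now apply $h\otimes b\otimes a\mapsto S(b_1)h\otimes b_2\otimes a$. Since $S(b_2)S^2(b_1)=\varepsilon(b)1$, we obtain $\sum a_1\otimes b\otimes a_2\in H\otimes N\otimes T$. Hence $\Delta(T)\subseteq H\otimes T$.

*Step 2: the smallest costable ideal.* Choose a minimal nonzero costable ideal $V$. If $I$ is any nonzero costable ideal, then $VI\subseteq V\cap I$ is costable, and it is nonzero by (3). Thus $V=VI\subseteq I$. In particular, $V=V^2$ and $V\subseteq T$.

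An idempotent ideal of a finite-dimensional algebra is generated by an idempotent. So $V=NeN$, where we may take $e=e_1+\dots+e_s$ with the $e_i$ primitive and orthogonal and the $Ne_i$ pairwise nonisomorphic. By (3), $Ne$ is faithful and $\varepsilon(e)=1$.

*Step 3: self-duality.* Since $e\in T$, the projective module $Ne=Te$ is a quotient of a power of $DN$. It is therefore injective.

The socle $L_i$ of the indecomposable injective module $Ne_i$ is simple. As $L_i\subseteq H$, (3) gives $VL_i\ne0$, so $eL_i\ne0$. There are exactly $s$ simple modules not killed by $e$, and their injective hulls are the $D(e_jN)$. The $s$ nonisomorphic modules $Ne_i$ are thus a permutation of these hulls, and $Ne\cong D(eN)$.

Every left module map $Ne\to D(eN)$ has the form $x\mapsto\varphi(\,\cdot\,x)$ for a functional $\varphi$ on $eNe$. So $e$ is a Frobenius idempotent. ∎

**Proposition 3.** *Let $N$ be as in Proposition 2. Let $e$ be any Frobenius idempotent of $N$, and put $\Gamma=eNe$ and $V=NeN$. Then*
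$$\widehat N:=\{h\in H:hV\subseteq V\}=\{h\in H:Vh\subseteq V\}$$
*is a coideal subalgebra, and left multiplication is an isomorphism $\widehat N\to\operatorname{End}_\Gamma(Ne)$.*

*Proof.* Define $\widehat N$ by the first condition. For $h\in\widehat N$ and $v\in V$, (1) gives $h_1\otimes h_2v\in H\otimes V$. So $\widehat N$ is a coideal subalgebra. It acts on $Ne=Ve$.

By (3), we can write $1=\sum_i x_ih_i$ with $x_i\in Ne$ and $h_i\in H$. This shows that the action is faithful.

Let $\theta\in\operatorname{End}_\Gamma(Ne)$. Define its adjoint $\theta^*:eN\to eN$ by $\varphi(\theta^*(y)x)=\varphi(y\theta(x))$. Replacing $x$ by $x\gamma$ for $\gamma\in\Gamma$, and using that $\varphi$ is a Frobenius form, gives
$$\theta^*(y)x=y\theta(x)\qquad(y\in eN,\ x\in Ne).$$
Put $h=\sum_i\theta(x_i)h_i$. Then $yh=\theta^*(y)$ for all $y\in eN$, so $Vh\subseteq V$. Furthermore, $y(hx-\theta(x))=0$ for all $y\in eN$ and $x\in Ne$. By (3), $hx=\theta(x)$. Thus $h\in\widehat N$, and $h$ induces $\theta$.

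This proves the isomorphism. It also proves that $hV\subseteq V$ implies $Vh\subseteq V$. The reverse implication follows by passing to $H^{\rm op}$. ∎

## 4. Realization

We now prove the sufficiency in Theorem A. Fix a finite-dimensional augmented algebra $(N,\varepsilon)$ and a Frobenius idempotent $e$ with $\varepsilon(e)=1$. The nonzero functional $\varepsilon|_{eN}\in D(eN)\cong Ne$ gives a nonzero left integral. A right integral is obtained symmetrically. It remains to embed $N$ in a Hopf algebra.

We use the universal coacting Hopf algebra, following [Ta, Ma, Sc]. The idea of proving injectivity into a universal Hopf algebra by means of infinite-dimensional representations appears in [S3]. Here the representations come from chains of dual bases of a single bimodule.

### 4.1. The universal Hopf algebra

Fix a basis $n_1,\dots,n_s$ of $N$. For an algebra $R$, put $R^{(i)}=R$ for even $i$ and $R^{(i)}=R^{\rm op}$ for odd $i$. Let $H$ be generated by the entries of $s\times s$ matrices $a^i$, $i\in\mathbb Z$, subject to these relations:

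* **(R1)** The map $\rho_i:N\to H^{(i)}\otimes N$, $n_\alpha\mapsto\sum_\beta a^i_{\alpha\beta}\otimes n_\beta$, is a unital algebra homomorphism.
* **(R2)** The matrices $a^i$ and $a^{i+1}$ are mutually inverse in $M_s(H^{(i)})$.

Set $\varepsilon_H(a^i_{\alpha\beta})=\delta_{\alpha\beta}$ and $S(a^i_{\alpha\beta})=a^{i+1}_{\alpha\beta}$. Define
$$\Delta(a^i_{\alpha\gamma})=\begin{cases}\sum_\beta a^i_{\alpha\beta}\otimes a^i_{\beta\gamma},&i\text{ even},\\ \sum_\beta a^i_{\beta\gamma}\otimes a^i_{\alpha\beta},&i\text{ odd}.\end{cases}$$

The map $\Delta$ respects (R1), because $(\Delta\otimes\mathrm{id})\rho_i$ equals $(\mathrm{id}\otimes\rho_i)\rho_i$, up to a flip when $i$ is odd. It respects (R2), because $\Delta(a^i)$ is a product of $a^i\otimes1$ and $1\otimes a^i$, while $\Delta(a^{i+1})$ is the product of their inverses in the reverse order. The shift $S$ defines an anti-automorphism, and (R2) is the antipode axiom on generators. So $H$ is a Hopf algebra with bijective antipode.

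The algebra map $j=(\mathrm{id}\otimes\varepsilon)\rho_0:N\to H$ satisfies
$$\Delta j=(\mathrm{id}\otimes j)\rho_0,\qquad \varepsilon_Hj=\varepsilon.$$
Its image is therefore a coideal subalgebra. We must show that $j$ is injective.

### 4.2. A bimodule with a pairing

Put $f=1-e$ and consider the $N$-bimodule
$$E=(Ne\otimes_k eN)\oplus\bigoplus_{p\ge1}N\xi_p,$$
where each $N\xi_p$ is a copy of the regular bimodule with central generator $\xi_p$. Define an $N$-valued pairing on $E$ by making the displayed summands orthogonal and setting
$$\langle x\otimes y,x'\otimes y'\rangle=\varphi(yx')\,xy',\qquad\langle a\xi_p,b\xi_p\rangle=ab.$$
It satisfies $\langle av,wb\rangle=a\langle v,w\rangle b$ and $\langle va,w\rangle=\langle v,aw\rangle$.

Choose bases $x_1,\dots,x_d$ of $Ne$ and $y_1,\dots,y_d$ of $eN$ with $\varphi(y_px_q)=\delta_{pq}$. Put
$$r_p=x_p\otimes e+f\xi_p,\qquad l_p=e\otimes y_p+f\xi_p\qquad(p\le d),$$
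$$r_p=l_p=e\xi_{p-d}+f\xi_p\qquad(p>d).$$

Then $r=(r_p)$ is a basis of $E$ as a right $N$-module. Indeed, $a\mapsto r_pa$ maps $fN$ isomorphically onto $fN\xi_p$. It maps $eN$ isomorphically onto $x_p\otimes eN$ if $p\le d$, and onto $eN\xi_{p-d}$ if $p>d$. The direct sum of all these spaces is $E$.

Similarly, $l=(l_p)$ is a left basis. Direct computation gives $\langle l_p,r_q\rangle=\delta_{pq}1$.

### 4.3. Chains of dual bases

Let $K$ be a commutative $k$-algebra. Write $N_K=K\otimes N$ and $E_K=K\otimes E$. Call a sequence $u=(u_p)_{p\ge1}$ in $E_K$ *admissible* if $u_p=r_p=l_p$ for all large $p$. For such a sequence, write
$$u_q=\sum_pr_pG(u)_{pq},\qquad u_p=\sum_qG'(u)_{pq}l_q.$$
Both matrices have the form $\operatorname{diag}(G_0,I)$ with $G_0$ a finite square matrix over $N_K$.

The sequence $u$ is a right basis exactly when $G(u)$ is invertible, and a left basis exactly when $G'(u)$ is invertible. A matrix $G_0\in M_c(N_K)$ is invertible exactly when left multiplication by $G_0$ on $M_c(N_K)$ has determinant a unit of $K$.

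For admissible $u,v$, write $u\to v$ if $\langle v_p,u_q\rangle=\delta_{pq}1$, that is, if $G'(v)G(u)=I$. An admissible sequence has a successor exactly when it is a right basis. It has a predecessor exactly when it is a left basis. Successors and predecessors are unique.

**Lemma 4.** *For each $m\ge1$, there is a chain $u^0\to u^1\to\dots\to u^m$ over some field extension of $k$.*

*Proof.* For $m=1$, take $r\to l$. Suppose a chain of length $m$ exists over a field $K$. Over the local ring $K[t]_{(t)}$, consider the admissible sequence
$$v^m=(1-t)u^m+tr.$$
Its reduction modulo $t$ is the left basis $u^m$. By the determinant criterion, $v^m$ is a left basis. It therefore has a predecessor $v^{m-1}$, which reduces to $u^{m-1}$ by uniqueness. Repeating this argument gives a chain $v^0\to\dots\to v^m$.

The determinant that tests whether $v^m$ is a right basis is a polynomial in $t$, with value $1$ at $t=1$. So $v^m$ has a successor over the field $K(t)$. ∎

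### 4.4. Injectivity of $j$

Suppose $j(z)=0$ for some $z\in N$. This identity follows from finitely many defining relations. It therefore holds, for some $m$, in the algebra $H_m$ generated by the $a^i$ with $|i|\le m$, subject to the relations involving only these matrices. We construct a representation of $H_m$ that forces $z=0$.

By Lemma 4, there is a chain $u^{-m-1}\to\dots\to u^{m+1}$ over a field $K\supseteq k$. For $|i|\le m$, the sequence $u^i$ is both a left and a right basis. For $x\in N$, define matrices over $N_K$ by
$$u^i_px=\sum_qM_i(x)_{pq}u^i_q,\qquad xu^i_q=\sum_pu^i_pL_i(x)_{pq}.$$

These matrices have finitely many nonzero entries in each row and column. Indeed, the corresponding matrices for the bases $l$ and $r$ vanish when $|p-q|>d$, and our changes of basis differ from the identity in only finitely many entries.

Let $R$ be the algebra of row- and column-finite matrices over $K$. Transposition $\top$ is an anti-automorphism of $R$. The maps $M_i,L_i:N\to R\otimes N$ are unital algebra homomorphisms. For $-m\le i<m$, duality gives
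$$M_{i+1}(x)_{pq}=\langle u^{i+1}_px,u^i_q\rangle=\langle u^{i+1}_p,xu^i_q\rangle=L_i(x)_{pq}.$$

Write $M_i(n_\alpha)=\sum_\beta B^i_{\alpha\beta}\otimes n_\beta$ with $B^i_{\alpha\beta}\in R$. For $-m\le i<m$, we then have
$$u^i_pn_\alpha=\sum_{\beta,q}(B^i_{\alpha\beta})_{pq}\,n_\beta u^i_q,\qquad n_\alpha u^i_p=\sum_{\beta,q}(B^{i+1}_{\alpha\beta})_{qp}\,u^i_qn_\beta.$$
These are the transition formulas between two $K$-bases of $E_K$. Hence $(B^i_{\alpha\beta})_{\alpha,\beta}$ and $((B^{i+1}_{\alpha\beta})^\top)_{\alpha,\beta}$ are mutually inverse in $M_s(R)$. It follows that
$$a^i_{\alpha\beta}\longmapsto\begin{cases}B^i_{\alpha\beta},&i\text{ even},\\(B^i_{\alpha\beta})^\top,&i\text{ odd},\end{cases}$$
respects (R1) and (R2). For odd $i$, this uses the isomorphism $\top:R\to R^{\rm op}$. We obtain a homomorphism $H_m\to R$.

The image of $j(z)$ is $(\mathrm{id}\otimes\varepsilon)M_0(z)$. This is the matrix of right multiplication by $z$ on $k_\varepsilon\otimes_NE_K$. Since $\varepsilon(e)=1$, that module has the direct summand
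$$K\otimes(k_\varepsilon\otimes_NNe)\otimes eN\cong K\otimes eN,$$
which is faithful. So $z=0$. This completes the proof of Theorem A. ∎

## 5. The correspondence and the examples

**Proof of Theorem B.** We first recall two observations from [CKS]. Applying $\varepsilon\otimes\mathrm{id}$ shows that a right group-like projection $P$ is a counital left integral of $N_P^r$ and a counital right integral of $N_P^l$. Conversely, if a coideal subalgebra $N$ has a counital two-sided integral $P$, then $P$ is a right group-like projection and $N\subseteq N_P$.

Take any such pair $(N,P)$, and use the notation of Proposition 3. By (2), $V_P$ is a nonzero costable ideal of $N$, so $V\subseteq V_P$. By (3), some $v\in V$ has $\varepsilon(v)=1$, so $P=vP\in V$. Hence $V=V_P$.

Applying (2) to $N_P^r$ and $N_P^l$ shows that both lie in $\widehat N$. Conversely, if $h\in\widehat N$, then $hP\in N$, so
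$$hP=(hP)P=\varepsilon(h)P.$$
Likewise $Ph=\varepsilon(h)P$. Thus $P$ is a counital two-sided integral of $\widehat N$, and $\widehat N\subseteq N_P$. We conclude that
$$N_P^l=N_P^r=N_P=\widehat N\cong\operatorname{End}_{eNe}(Ne).\tag{4}$$

Taking $N=N_P$ proves part 2. By Lemma 1(b), it also shows that $N_P$ is a Morita algebra. Its trivial module $kP=N_PP$ is projective. The map $P\mapsto N_P$ is injective, since two counital two-sided integrals of one algebra both equal their product.

Now let $(N,\varepsilon)$ be an augmented Morita algebra with $k_\varepsilon$ projective. Choose $e$ as in Lemma 1(b). The module $k_\varepsilon$ embeds in $N$, hence in a power of $Ne\cong D(eN)$. This forces $\varepsilon(e)=1$. Therefore $k_\varepsilon$ is a quotient, and so a summand, of $Ne$. It is thus injective, and its dual right module is projective. Consequently $N$ has counital left and right integrals. They coincide; call the common element $P$.

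If $N$ is a coideal subalgebra, then (4) and the choice of $e$ give $N=N_P$. This proves part 1. Finally, since $\varepsilon(e)=1$, Theorem A realizes every such $N$ as a coideal subalgebra. This proves the last assertion. ∎

**Proof of Corollary C.** Let $\Gamma_0=k[z]/(z^2)$ and
$$N=k\times\operatorname{End}_{\Gamma_0}(\Gamma_0\oplus k^c),$$
augmented by the first projection. This is a Morita algebra over $k\times\Gamma_0$. By Theorem B, it is $N_P$ in some $H$, with $P=(1,0)$.

The ideal $V_P=V(N)$ consists of the first factor together with the endomorphisms that factor through free $\Gamma_0$-modules. Every composite $k\to\Gamma_0\to k$ is zero, so $N/V_P\cong M_c(k)$.

(1) Take $c=1$. Then $\dim N=6$ and $\dim V_P=5$. By Lemma 1(a), $N$ is not self-injective. By (3),
$$H\otimes_N(N/V_P)=H/HV_P=0,\qquad (N/V_P)\otimes_NH=0.$$
So faithful flatness fails on both sides. Let $\mu$ be the character $N\to N/V_P=k$. If $x\Lambda=\mu(x)\Lambda$ for all $x\in N$, then $V_P\Lambda=0$, so $\Lambda=0$ by (3).

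(2) Take $c=2$. Then $k1+V_P$ is a coideal subalgebra properly contained in $N_P$, with the same integral $P$.

(3) Take
$$N=(k\times M_a(k)\times M_b(k))\oplus J,\qquad J=M_{1\times a}(k)\oplus M_{a\times b}(k)\oplus M_{b\times1}(k).$$
The three factors act on $J$ by matrix multiplication in cyclic order, $J^2=0$, and $\varepsilon$ is the first coordinate. This algebra is Morita equivalent to the radical-square-zero algebra of an oriented 3-cycle, so it is self-injective. By Lemma 1, it has a Frobenius idempotent $e$ with $NeN=N$, hence with $\varepsilon(e)=1$. So Theorem A applies. The left integrals form $M_{1\times a}(k)$, and the right integrals form $M_{b\times1}(k)$. ∎

## 6. Counting group-like projections

### Proof of Theorem D(1)

We may assume that $k$ is algebraically closed. The two-sided group-like projections form a subset $X$ of the affine hyperplane $\varepsilon=1$, defined by equations of degree at most two. By the affine Bézout inequality [He], a finite subset of $\mathbb A^{n-1}$ defined by such equations has at most $2^{n-1}$ points. (Bézout's inequality is used in the same way in [AGP].) So it suffices to prove that $X$ is finite.

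Suppose not. Let $K$ be the function field of a positive-dimensional component of $X$, and let $P\in H_K$ be its generic point. Choose a nonzero $k$-derivation $\partial$ of $K$. Extend it coefficientwise to $H_K$ and $H_K\otimes_KH_K$. The coordinates of $P$ generate $K$, so $P':=\partial P\ne0$.

Differentiating $P^2=P$ gives
$$P'=P'P+PP',\qquad PP'P=0.$$
Passing to $H^{\rm op}$ if necessary, we may assume that $P'P\ne0$.

For $x\in H_KP$ and $w\in H_K\otimes_KH_K$, put
$$\nabla x=(\partial x)P,\qquad\nabla_2w=(\partial w)(P\otimes P),\qquad\Delta_P(x)=\Delta(x)(P\otimes P).$$
For $x,y\in H_KP$, we have $\nabla_2(x\otimes y)=\nabla x\otimes y+x\otimes\nabla y$. Because $P$ is two-sided,
$$\Delta(P)(P'P\otimes P+P\otimes P'P)=PP'P\otimes P+P\otimes PP'P=0.$$
Since $\Delta(x)=\Delta(x)\Delta(P)$ for $x\in H_KP$, it follows that
$$\nabla_2\Delta_P(x)=\Delta(\partial x)(P\otimes P)=\Delta_P(\nabla x).$$

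The hypothesis on the characteristic lets us define $c_j=\nabla^jP/j!$ for $0\le j\le n$. As $\Delta_P(P)=P\otimes P$, the Leibniz rule gives
$$\Delta_P(c_j)=\sum_{a+b=j}c_a\otimes c_b.$$

We finish with the usual argument for divided powers. The elements $c_0=P$ and $c_1=P'P\ne0$ are independent, since $Pc_1=0$. As $\dim_KH_K=n$, there is a least $j$, with $2\le j\le n$, such that $c_j=\sum_{i<j}\alpha_ic_i$. Apply $\Delta_P$ and expand in the independent tensors $c_a\otimes c_b$ with $a,b<j$. The coefficient of $c_1\otimes c_{j-1}$ is $1$ on the left and $0$ on the right, a contradiction. ∎

### Proof of Theorem D(2)

Let $\mathfrak g\subset\mathfrak{gl}_2$ be the restricted Lie algebra spanned by $h=E_{11}$ and $x=E_{12}$. Let $H=u(\mathfrak g)$ be its restricted enveloping algebra, of dimension $p^2$. We use the familiar family of tori of $\mathfrak g$.

For $t\in k$, the matrix $z_t=h+tx$ is idempotent, so $z_t^p=z_t$ in $H$. Hence $P_t=1-z_t^{p-1}$ is a counital two-sided integral of the Hopf subalgebra $k[z_t]$. It is therefore a two-sided group-like projection. Its coefficient at the PBW monomial $h^{p-2}x$ is $t$, so the $P_t$ are distinct. ∎

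### Proof of Theorem D(3)

We use three known facts about a semisimple $H$ in characteristic zero.

* We have $S^2=\mathrm{id}$. The regular character, normalized to a trace $\lambda$ with $\lambda(1)=1$, satisfies $\lambda S=\lambda$ and $\lambda(h_1)h_2=\lambda(h)1$ [LR].
* Every coideal subalgebra is $N_P$ for a unique right group-like projection $P$ [CKS].
* A left coideal that is stable under left multiplication by a coideal subalgebra is free over that subalgebra [S1, Theorem 6.1].

We first prove a Hopf-algebraic analogue of a trace formula for intermediate subfactors (see [GJ]). For right group-like projections $P,Q$,
$$\lambda(PQ)\dim(N_PN_Q)=1.\tag{5}$$
Define
$$\Theta:H\to N_PN_Q,\qquad\Theta(h)=\lambda\big(S(Q_1)S(P_1)h\big)P_2Q_2.$$
By (2), $S^2=\mathrm{id}$ and the trace property, $\Theta(xhy)=x\Theta(h)y$ for $x\in N_P$ and $y\in N_Q$. Also $\Theta(1)=\lambda(PQ)1$. Thus, as an operator on $H$, $\Theta$ has trace $\lambda(PQ)\dim(N_PN_Q)$. Its defining formula gives the trace $\lambda(S(Q_1)S(P_1)P_2Q_2)=1$. This proves (5).

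Assume $n\ge2$. Fix $d\le n$, and let $M$ be the number of projections $P$ with $\dim N_P=d$. It is finite by [EW]. For distinct such $P,Q$, freeness gives $\dim(N_PN_Q)=md$ with an integer $m\ge2$. By (5),
$$d\lambda(P^2)=1,\qquad d\lambda(PQ)\in\{1/2,1/3,\dots\}\quad(P\ne Q).$$

We now use a standard rank argument (see [Al]). Put
$$r=\lceil4n^{1/3}\rceil,\qquad g(t)=\prod_{j=2}^{r+1}\frac{jt-1}{j-1},\qquad B=\binom{n+r-1}{r}.$$
Then $g(1)=1$, and $|g(1/m)|\le1/r!$ for every integer $m\ge2$. The symmetric rational $M\times M$ matrix $G=(g(d\lambda(PQ)))_{P,Q}$ therefore has diagonal entries $1$ and other entries of absolute value at most $1/r!$.

Since $\varepsilon(P)=1$, each column of $G$ consists of values of a homogeneous polynomial of degree $r$ on $H$. So $\operatorname{rank}G\le B$. The Cauchy–Schwarz inequality for the eigenvalues gives
$$M^2=(\operatorname{tr}G)^2\le B\operatorname{tr}(G^2)\le B\big(M+M^2/(r!)^2\big).\tag{6}$$

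Here $r\ge6$, so $n+r\le r^3(1/64+1/36)\le(r/2.8)^3$. Using $r!\ge2(r/2.8)^r$, we get
$$2B\le2(n+r)^r/r!\le(r!)^2.$$
Now (6) yields $M\le2B\le2n^r$. Summing over $d$, the number of coideal subalgebras is at most
$$2n^{r+1}\le n^{4n^{1/3}+3}.\qquad ∎$$
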